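\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\Path}{\mathrm{Path}}
\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\para}[2]{\par\medskip\refstepcounter{para}\label{#2}\noindent{\bf\thepara.\ #1}\ }
\newcommand{\pf}{\par\smallskip\noindent{\em Proof.}\ }
\newcommand{\eop}{\hfill$\diamondsuit$\par}

\begin{document}

\title[Geometric genus of some hypersurface singularities]{The Geometric Genus of Some Hypersurface Singularities\\ (Seiberg--Witten Invariants and Graded Roots)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 32S25; Secondary 32S50, 14J17, 57K31}
\keywords{hypersurface singularity, geometric genus, rational homology sphere, Seiberg--Witten invariant, lattice cohomology, Iomdin series}

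\begin{abstract}
Two topological formulas are known to give the geometric genus $p_g$ of large classes of hypersurface singularities with rational homology sphere link: the normalized Seiberg--Witten invariant and the path bound. We construct hypersurfaces for which both fail, by a large margin. In one family $p_g$ grows like $n^3$, while the Seiberg--Witten invariant grows like $(-3)^n\sqrt n$. So this invariant bounds $p_g$ from neither side, and no polynomial in the Milnor number bounds it. A second family gives arbitrarily many hypersurfaces whose links have the same homology, graded roots and path bound, but whose geometric genera are all different.
\end{abstract}

\maketitle

\noindent{\sc Introduction.}

\vspace{2mm}

N\'emethi and Szil\'ard \cite{NSz} computed the resolution graphs of the singularities $\{f+g^k=0\}\subset(\C^3,0)$. In their final remarks they propose to read finer invariants, such as the correction term of the signature, from graphs as well. Behind this proposal stands a problem which goes back to Artin and Laufer: how much of the Milnor fibre does the resolution graph know? By the formulas of Laufer and Durfee, for a fixed graph the Milnor number $\mu$, the signature and the geometric genus $p_g$ determine each other. For hypersurfaces whose link $M$ is a rational homology sphere, one expects the graph to determine them all.

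There are two candidates for a formula. The first is the normalized Seiberg--Witten invariant $\sw(M)$, proposed by N\'emethi and Nicolaescu \cite{NN1}. It equals $p_g$ for suspensions of irreducible curves \cite{NN3} and for Newton non-degenerate germs \cite{Sig}. It fails for certain superisolated germs \cite{LMN}, but there the inequality $\sw(M)\le p_g$ is conjectured, and Bodn\'ar and N\'emethi verified it in all cases known to them \cite{FLMN,BN}. The second candidate is the path bound $\Path(M)$, which satisfies $p_g\le\Path(M)$. N\'emethi and Sigur{\dh}sson \cite{NS} proved equality for superisolated and Newton non-degenerate germs. They also found a suspension with $p_g=\sw(M)=36$ and $\Path(M)=44$. In each of these cases at least one of the two candidates is correct.

We show that for hypersurfaces in general neither candidate is close to $p_g$.

\medskip\noindent{\bf Theorem A.} {\em For every $n\ge2$ there is an isolated hypersurface singularity in $(\C^3,0)$ whose link $M_n$ has $H_1(M_n)=\Z/n$, and for which
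$$p_g=n+\tfrac76\,n(n-1)(7n-2),\qquad \mu=49n^3-42n^2+4n+1,$$
while
$$\sw(M_n)\sim\frac78\sqrt{\frac{3n}{\pi}}\,(-3)^n\qquad(n\to\infty).$$}

\noindent{\bf Theorem B.} {\em Let $\delta\ge2$ be even. For every integer $\gamma$ with $0\le\gamma\le(\delta-2)/6$ there is an isolated hypersurface singularity in $(\C^3,0)$, with rational homology sphere link $M_{\delta,\gamma}$, such that
$$p_g=\frac{\delta(\delta+1)}2-\gamma(\delta-2\gamma).$$
The following invariants of $M_{\delta,\gamma}$ are independent of $\gamma$: the group $H_1=\Z/2$, the number $K^2+s$, the graded $\Z[U]$-module $\HH^0$ in each $spin^c$ structure, and $\Path=\delta(\delta+1)/2$. For $\gamma\ge1$ one has $p_g<\Path<\sw$.}

\medskip

For fixed $\delta$, the values of $p_g$ in Theorem B are pairwise different. So no formula in the listed invariants computes the geometric genus of all hypersurfaces. Our results do not decide whether the {\em whole} link determines $p_g$; the links in Theorem B are pairwise non-homeomorphic.

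As for Luengo's superisolated singularities \cite{Lu}, the minimal resolution of each example has a single exceptional curve, which is rational and cuspidal. The difference is that this curve is not a plane curve. It is a cyclic covering of a cuspidal curve, unramified over the cusp, so it can have any number of cusps. The cone over it is a complete intersection in $\C^4$. A linear term of higher weight turns the cone into a hypersurface. This last device is borrowed from Teissier's description of plane branches as deformations of monomial curves \cite{Te}.

In Section 1 we recall the topological invariants and compute the path bound of the links which occur. Section 2 contains the construction and the computation of $p_g$. In Section 3 we compute $\sw$ and prove the two theorems.

\section{Preliminaries about the topological invariants}

\subsection*{The two candidates.}

\para{}{basic}
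Let $(X,0)$ be a Gorenstein surface singularity whose link $M$ is a rational homology sphere. Fix the minimal good resolution, with $s$ exceptional curves and canonical cycle $K$. Put $Z_K=-K$ and $\chi(l)=-l\cdot(l+K)/2$. The number $K^2+s$ does not change under blowing up. For hypersurfaces Laufer's formula \cite{La} reads
\begin{equation}\label{laufer}
\mu=12p_g+K^2+s .
\end{equation}

Let $\HH^*$ be the lattice cohomology of $M$ \cite{N1}. Unless stated otherwise, we use the canonical $spin^c$ structure. The module $\HH^0$ is the one associated with the graded root. Set
$$\eu\,\HH^0=-\min\chi+\mathrm{rank}\,\HH^0_{red},\qquad
\eu\,\HH^*=-\min\chi+\sum_i(-1)^i\,\mathrm{rank}\,\HH^i_{red}.$$
The {\em normalized Seiberg--Witten invariant} is
$$\sw(M):=-\mathfrak{sw}_{can}(M)-(K^2+s)/8,$$
with the sign convention of \cite{NS}. By \cite{N2}, it equals $\eu\,\HH^*$.

\para{Definition.}{pathdef}
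{\em A path is a sequence of cycles $0=l_0,l_1,\dots,l_r=Z_K$ such that each $l_{i+1}-l_i$ is an irreducible exceptional curve. The path bound is the minimum, over all paths,}
$$\Path(M)=\min\ \sum_i\max\{0,\ \chi(l_i)-\chi(l_{i+1})\}.$$

One has (see \cite{N1} and \cite[\S2.3]{NS})
\begin{equation}\label{bounds}
p_g\le\Path(M)\le\eu\,\HH^0 .
\end{equation}

\subsection*{Neighbourhoods of rational cuspidal curves.}

\para{}{cusp}
Let $Y$ be a smooth surface, and let $C\subset Y$ be a compact rational curve with $C^2=-d<0$. Assume that its singular points $p_1,\dots,p_\nu$ $(\nu\ge1)$ are unibranch. The point $p_i$ has a knot $K_i\subset S^3$, a semigroup $\Gamma_i$, a delta invariant $\delta_i$, and an Alexander polynomial $\Delta_i$ of degree $2\delta_i$ with $\Delta_i(1)=1$.

The boundary of a regular neighbourhood of $C$ is the surgery manifold
$$M=S^3_{-d}(K_1\#\cdots\#K_\nu),\qquad H_1(M)=\Z/d.$$
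Put $\delta=\sum\delta_i$ and $\Delta=\prod\Delta_i$. Define the polynomial $Q(t)=\sum_jQ_jt^j$ by
$$\Delta(t)=1+\delta(t-1)+(t-1)^2Q(t).$$
For $k\in\Z$ put
$$H_i(k)=\#\{u\in\Gamma_i: u<k\},\qquad H(k)=\min_{k_1+\dots+k_\nu=k}\ \sum_iH_i(k_i).$$
Note that $0\le H(k+1)-H(k)\le1$.

\para{Theorem.}{BNthm} (N\'emethi--Rom\'an \cite{NR}, Bodn\'ar--N\'emethi \cite[\S3]{BN}.)
{\em For any $d>0$:

a) $\displaystyle\sw(M)=\sum_{j\ge0}Q_{jd}$.

b) $\displaystyle\eu\,\HH^0=\sum_{0\le jd\le2\delta-2}\big(H(jd+1)+\delta-1-jd\big)$.

c) In each $spin^c$ structure, the graded $\Z[U]$-module $\HH^0$ is determined by $d$, $\delta$ and the function $H$.}

\medskip

For superisolated singularities the next equality is proved in \cite{NS}, using a theorem of Borodzik and Livingston on plane curves. We need it for curves which are not planar.

\para{Proposition. -- The path bound.}{path}
{\em Assume that $2\delta-2=d\alpha$ for an integer $\alpha$. Then
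$$\Path(M)=\eu\,\HH^0=\sum_{j=0}^{\alpha}H(jd+1).$$}

\pf The second equality follows from (\ref{BNthm}b), since $\sum_{j=0}^\alpha(\delta-1-jd)=0$. By the purely topological inequality $\Path\le\eu\,\HH^0$ of (\ref{bounds}), it remains to bound $\Path(M)$ from below.

The minimal good resolution is the minimal embedded resolution $\rho:\widetilde X\to Y$ of $C$. Let $\widetilde C$ be the strict transform of $C$. By adjunction $K_Y\equiv-(\alpha+1)C$. So $Z_K$ is integral, and its $\widetilde C$-coefficient is $\alpha+1$.

Fix a path. Since $\chi(0)=\chi(Z_K)=0$, the total descent of $\chi$ along it equals the total ascent. The ascent in a step $l\mapsto l+E$ is
$$\max\{0,\,1-l\cdot E\}=h^0(\cO_E(-l)).$$
Write $l=j\rho^*C+y$, where $y$ is $\rho$-exceptional. Let $I(y)=\rho_*\cO(-y)\subset\cO_Y$, and let $c(y)$ be the colength of this ideal. There are two kinds of steps.

\smallskip\noindent\underline{Case 1.} $E$ is $\rho$-exceptional. Then $l\cdot E=y\cdot E$, and $I(y)/I(y+E)$ embeds in $H^0(\cO_E(-y))$. Hence the ascent is at least $c(y+E)-c(y)$.

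\smallskip\noindent\underline{Case 2.} $E=\widetilde C$. This happens once for each $j=0,\dots,\alpha$. Now $y$ is replaced by $y'=y+\widetilde C-\rho^*C$. If $\varphi$ is a local equation of $C$, then $I(y')=(I(y):\varphi)$. Therefore $c$ drops by
$$c(y)-c(y')=\dim\cO_C/I(y)\cO_C.$$
Let $k_i$ be the intersection number of $\widetilde C$ with the part of $y$ lying above $p_i$. Every germ in $I(y)_{p_i}$ has order at least $k_i$ along $C$. So the drop is at least $\sum_iH_i(k_i)$. The ascent in this step is $\max\{0,\,jd+1-\sum_ik_i\}$. Since the increments of $H$ are $0$ or $1$, the drop and the ascent add up to at least $H(jd+1)$.

\smallskip
The function $c$ starts at $0$ and is non-negative. So the ascents of Case 1 add up to at least the sum of the drops of Case 2. Hence the total ascent is at least $\sum_{j=0}^\alpha H(jd+1)$. \eop

\section{A family of hypersurfaces}

\subsection*{The construction.}

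\para{The data.}{data}
Fix positive integers $q,n,m,a,b$ such that
$$q=2\gamma+1\ \text{is odd},\qquad n\ge2,\qquad m\ge2q+1,\qquad a+b=nm,\qquad\gcd(a,n)=1.$$
Give $x,y,z$ the weights $2,q,1$. Let $G(x,y,z)$ be a weighted homogeneous polynomial of degree $nm$ with
\begin{equation}\label{G}
G(u^2,u^q,z)=(z-\lambda_1u)^a(z-\lambda_2u)^b,
\end{equation}
where $\lambda_1,\lambda_2\in\C^*$ are distinct.

If $m=2q+1$, put $\epsilon=0$. If $m>2q+1$, put $\epsilon=1$, and assume in addition that $dG$ vanishes at the two points $(\lambda_i^{-2},\lambda_i^{-q},1)$.

\para{Definition.}{defX}
{\em With these data, $(X,0)\subset(\C^3,0)$ is the hypersurface}
$$\big(y^2-x^q+\epsilon z^{2q+1}\big)^n-G(x,y,z)+z^{nm+1}=0.$$

We will use two choices of the data.

\para{Example.}{exA}
Take $q=3$, $m=7$, $a=7n-1$ and $b=1$, with $n\ge2$ arbitrary. In
$$(z-u)^a(z+au)=\sum_ic_iu^iz^{7n-i}$$
one has $c_1=0$. Every other power $u^i$ is a monomial in $u^2$ and $u^3$. So a polynomial $G$ satisfying (\ref{G}) exists.

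\para{Example.}{exB}
Take $n=2$ and $a=b=m$, where $q$ and $m\ge2q+1$ are odd. Then $G=(z^2-x)^m$ satisfies (\ref{G}) with $\lambda_{1,2}=\pm1$. Its differential vanishes wherever $G$ does.

\para{The curve $C$.}{curve}
Give a fourth variable $w$ the weight $m$, and put
$$R=\C[x,y,z,w]/(y^2-x^q,\ w^n-G),\qquad C=\mathrm{Proj}\,R\subset\PP(2,q,1,m).$$
At each point of $C$ either $z\ne0$ or $xy\ne0$. Since $q$ is odd, the $\C^*$-action has no isotropy there. Hence $\cO_C(1)$ is a line bundle, of degree
$$\frac{2q\cdot nm}{2\cdot q\cdot m}=n.$$

The curve $C_0=\{y^2=x^q\}\subset\PP(2,q,1)$ is the bijective image of $\PP^1$ under $(u:z)\mapsto(u^2:u^q:z)$. It has a cusp of type $(2,q)$ at $u=0$, and it is smooth elsewhere. (A ``cusp'' of type $(p,1)$ is a smooth point.)

By (\ref{G}), the projection $C\to C_0$ is a cyclic covering of degree $n$, \'etale outside the two smooth points $z=\lambda_iu$. Above these points $C$ has local equations $w^n=v^a$ and $w^n=v^b$. Since $a$ and $b$ are prime to $n$, the normalization of $C$ is a cyclic covering of $\PP^1$, totally ramified at two points and unramified elsewhere.

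So $C$ is reduced, irreducible and rational. It has $n$ cusps of type $(2,q)$, one of type $(n,a)$ and one of type $(n,b)$. In particular,
\begin{equation}\label{delta}
2\delta-2=n\alpha,\qquad\text{where}\quad\alpha=(n-1)m+q-3 .
\end{equation}

\subsection*{The resolution and the geometric genus.}

\para{Theorem. -- The resolution.}{res}
{\em The singularity $(X,0)$ is isolated. It has a resolution $Y\to X$ whose exceptional set is $C$, with $\cO_C(-C)=\cO_C(1)$. In particular, its link is
$$M=S^3_{-n}\big(\underbrace{T_{2,q}\#\cdots\#T_{2,q}}_{n}\#\,T_{n,a}\#\,T_{n,b}\big).$$}

\pf Embed $X$ in $\C^4$ by the equations
$$y^2-x^q+\epsilon z^{2q+1}-w=0,\qquad w^n-G+z^{nm+1}=0.$$
Since $m>2q$, their initial forms for the weights $(2,q,1,m)$ are the two equations of $R$. These form a regular sequence. Hence the strict transform $Y$ of $X$ under the weighted blow up is cut out by the strict transforms of the two equations, and it meets the exceptional divisor in the scheme $C$.

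There is no isotropy along $C$. So $C$ is a Cartier divisor on $Y$, with $\cO_C(-C)=\cO_C(1)$. In particular, $Y$ is smooth at the smooth points of $C$.

All cusps of $C$ lie in the chart $(x,y,t,w)\mapsto(t^2x,t^qy,t,t^mw)$. There $C=\{t=0\}$, and $Y$ is given by
$$F_1=y^2-x^q+\epsilon t-t^{m-2q}w=0,\qquad F_2=w^n-G(x,y,1)+t=0.$$
We check that $dF_1$ and $dF_2$ are independent at the cusps.

\smallskip\noindent\underline{Case 1.} $x=y=t=0$ and $w^n=1$. Here $dF_1=-w\,dt$ if $m=2q+1$, and $dF_1=dt$ otherwise. The form $dF_2$ has the non-zero $dw$-coefficient $nw^{n-1}$.

\smallskip\noindent\underline{Case 2.} $w=t=0$ and $(x,y)=(\lambda_i^{-2},\lambda_i^{-q})$. Here
$$dF_1=d(y^2-x^q)+\epsilon\,dt,\qquad dF_2=-dG(x,y,1)+dt,$$
and $d(y^2-x^q)\ne0$. By (\ref{data}), either $\epsilon=0$ or $dG=0$. In both cases the two forms are independent.

\smallskip
Thus $Y$ is smooth near $C$. The map $Y\to X$ is proper, and it is an isomorphism over $X\setminus\{0\}$. So the singularity is isolated and $Y$ resolves it. The description of the link follows from (\ref{cusp}) and (\ref{curve}). \eop

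\para{Theorem. -- The geometric genus.}{pg}
{\em One has
$$p_g=n\gamma^2+\sum_{i=1}^{n-1}\frac{im\,(im+2\gamma-1)}2,\qquad K^2+s=1-n(\alpha+1)^2 .$$}

\pf The second formula follows from $K_Y\equiv-(\alpha+1)C$ and $C^2=-n$.

The ring $R$ is a graded complete intersection of dimension two. The sum of the degrees of its equations, minus the sum of the weights, is $\alpha$. Therefore, for all $j$,
$$H^0(\cO_C(j))=R_j,\qquad H^1(\cO_C(j))\cong(R_{\alpha-j})^*.$$
An element of $R_j$ is represented by a polynomial of weight $j$. This polynomial is a function on $X$ which vanishes to order at least $j$ along $C$. Hence, for $j\ge0$, the sequence
$$0\to\cO_Y(-(j+1)C)\to\cO_Y(-jC)\to\cO_C(j)\to0$$
is exact on global sections, and so it is exact on $H^1$ as well. Moreover $H^1(\cO_Y(-jC))=0$ for $j\gg0$, because $-C$ is relatively ample. Summing over $j$, we get
$$p_g=\sum_{j\ge0}h^1(\cO_C(j))=\sum_{j\le\alpha}\dim R_j .$$

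Now $R=\bigoplus_{i=0}^{n-1}w^iS$, where $S=\C[u^2,u^q,z]$. Since $\alpha=2\gamma-2+(n-1)m$,
$$p_g=\sum_{i=0}^{n-1}\ \sum_{j\le2\gamma-2+im}\dim S_j .$$
One has $\dim S_j=\lfloor j/2\rfloor+1$ for $0\le j\le2\gamma-2$, and these numbers add up to $\gamma^2$. For $j\ge2\gamma-1$ one has $\dim S_j=j+1-\gamma$. So the inner sum is
$$\gamma^2+\sum_{k=1}^{im}(\gamma-1+k)=\gamma^2+\frac{im\,(im+2\gamma-1)}2 .$$
\eop

\section{The Seiberg--Witten invariant and the main theorems}

\subsection*{A closed formula.}

\para{Proposition.}{swprop}
{\em For the link $M$ of (\ref{res}),
$$\sw(M)=A+\frac{ab}{n}\sum_{\xi^n=1,\ \xi\ne1}\frac{\Delta_{2,q}(\xi)^n}{|1-\xi^a|^2},$$
where $\Delta_{2,q}(t)=1-t+\dots+t^{q-1}$ and
$$nA=\frac{\delta(\delta+n-2)}2+\frac{n(q^2-1)}8+\frac{(n^2-1)(a^2+b^2-2)}{24}+\frac{(n-1)(n-5)}{12}.$$}

\pf By (\ref{BNthm}a), $n\cdot\sw(M)=\sum_{\xi^n=1}Q(\xi)$. The Alexander polynomial of $T_{p,r}$ is
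$$\Delta_{p,r}(t)=\frac{(t^{pr}-1)(t-1)}{(t^p-1)(t^r-1)} .$$
At $t=1$ its symmetrization has first derivative $0$ and second derivative $(p^2-1)(r^2-1)/12$. Since $\Delta=\Delta_{2,q}^n\Delta_{n,a}\Delta_{n,b}$, we get
$$Q(1)=\frac{\Delta''(1)}2=\frac{\delta(\delta-1)}2+\frac{n(q^2-1)}8+\frac{(n^2-1)(a^2+b^2-2)}{24}.$$

For $\xi\ne1$ one has
$$Q(\xi)=\frac{\Delta(\xi)}{(\xi-1)^2}-\frac1{(\xi-1)^2}-\frac{\delta}{\xi-1}.$$
The last two terms are summed by
$$\sum_{\xi\ne1}\frac1{\xi-1}=-\frac{n-1}2,\qquad\sum_{\xi\ne1}\frac1{(\xi-1)^2}=-\frac{(n-1)(n-5)}{12}.$$
Together with $Q(1)$ they give $nA$.

Finally, $\Delta_{n,a}(\xi)=a(\xi-1)/(\xi^a-1)$, and similarly for $b$. Since $\xi^b=\xi^{-a}$,
$$\frac{\Delta(\xi)}{(\xi-1)^2}=\frac{ab\,\Delta_{2,q}(\xi)^n}{|1-\xi^a|^2}.$$
\eop

\subsection*{Proofs of the theorems.}

\para{Proof of Theorem A.}{pfA}
Take the data of (\ref{exA}). Then $\gamma=1$, $m=7$ and $\alpha=7(n-1)$. Theorem (\ref{pg}) gives
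$$p_g=n+\sum_{i=1}^{n-1}\frac{7i(7i+1)}2=n+\tfrac76\,n(n-1)(7n-2),\qquad K^2+s=1-n(7n-6)^2.$$
The value of $\mu$ follows from (\ref{laufer}).

For an $n$-th root of unity $\xi=e^{i\theta}$ one has $\xi^a=\xi^{-1}$ and $\Delta_{2,3}(\xi)^n=(2\cos\theta-1)^n$. So (\ref{swprop}) reads
$$\sw(M_n)=A+\frac{7n-1}n\sum_{k=1}^{n-1}\frac{(2\cos\theta_k-1)^n}{4\sin^2(\theta_k/2)},\qquad\theta_k=\frac{2\pi k}n .$$
Here $A=O(n^3)$. The terms with $\cos\theta_k\ge0$ contribute at most
$$\sum_{k=1}^{n-1}\frac1{4\sin^2(\theta_k/2)}=\frac{n^2-1}{12}$$
to the absolute value of the sum. In the other terms write $\theta_k=\pi+\phi$, with $|\phi|<\pi/2$. Such a term equals
$$\frac{(-3)^n}{4\cos^2(\phi/2)}\Big(\frac{1+2\cos\phi}3\Big)^n .$$
On this interval $(1+2\cos\phi)/3=\exp(-\phi^2/3+O(\phi^4))$, and it is at most $\exp(-c\phi^2)$ for some $c>0$. The numbers $v=\sqrt n\,\phi$ form an arithmetic progression of step $2\pi/\sqrt n$. By dominated convergence, the sum of these terms is asymptotic to
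$$\frac{(-3)^n}4\cdot\frac{\sqrt n}{2\pi}\int_{-\infty}^{\infty}e^{-v^2/3}\,dv=\frac{(-3)^n}8\sqrt{\frac{3n}\pi}.$$
Since $(7n-1)/n\to7$, the theorem follows. \eop

\para{Proof of Theorem B.}{pfB}
Take the data of (\ref{exB}) with
$$q=2\gamma+1,\qquad m=\delta+1-2\gamma.$$
Then $m$ is odd, and $m\ge2q+1$ is equivalent to $\gamma\le(\delta-2)/6$. By (\ref{res}) the link is
$$M_{\delta,\gamma}=S^3_{-2}(T_{2,q}\#T_{2,q}\#T_{2,m}\#T_{2,m}).$$
The total delta invariant is $q+m-2=\delta$, and $\alpha=\delta-1$. Theorem (\ref{pg}) gives $K^2+s=1-2\delta^2$ and
$$p_g=2\gamma^2+\frac{m\delta}2=\frac{\delta(\delta+1)}2-\gamma(\delta-2\gamma).$$

Each semigroup has the form $\Gamma_i=\langle2,2\delta_i+1\rangle$. Hence $H_i(k)=\max\{0,\lceil k/2\rceil,k-\delta_i\}$. We claim that
$$H(k)=\max\{0,\ \lceil k/2\rceil,\ k-\delta\}.$$
The inequality $\ge$ follows by summation. For $0\le k\le2\delta$, equality is attained by a decomposition with $0\le k_i\le2\delta_i$ in which at most one $k_i$ is odd. For $k\le0$ take all $k_i\le0$, and for $k\ge2\delta$ take all $k_i\ge2\delta_i$.

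So $H$ does not depend on $\gamma$. By (\ref{BNthm}c), neither do the modules $\HH^0$. By (\ref{path}),
$$\Path(M_{\delta,\gamma})=\sum_{j=0}^{\delta-1}H(2j+1)=\frac{\delta(\delta+1)}2 .$$

In (\ref{swprop}) only $\xi=-1$ occurs, and $\Delta_{2,q}(-1)=q$. Thus
$$\sw(M_{\delta,\gamma})=\frac{\delta^2}4+\frac{q^2m^2+q^2+m^2-3}8 .$$
Substituting $\delta=q+m-2$, we obtain
\begin{equation}\label{gap}
\sw-\Path=\frac{(q-1)(m-1)\big((q+1)(m+1)-4\big)}8 .
\end{equation}
For $\gamma\ge1$ this is positive, and so is $\Path-p_g=\gamma(\delta-2\gamma)$. \eop

\subsection*{Examples.}

\para{Example.}{table}
The first members of the family in Theorem A have the following invariants.
$$\begin{array}{c|rrrrrr}
n&2&3&4&5&6&7\\ \hline
\mu&233&958&2481&5096&9097&14778\\
p_g&30&136&368&775&1406&2310\\
\sw&42&94&500&295&2918&-2688
\end{array}$$
In particular, the normalized Seiberg--Witten invariant of a hypersurface link can be negative.

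\para{Example.}{small}
For $\delta=8$ and $\gamma=1$, Theorem B gives the germ
$$F=(y^2-x^3)^2-(z^2-x)^7+z^{15},$$
with
$$p_g=30,\qquad\Path=36,\qquad\sw=78 .$$
The germ with $\delta=8$ and $\gamma=0$ has the same modules $\HH^0$, but $p_g=36$.

The value $p_g=30$ can be checked without Section 2. The curve $F_x=F_y=0$ consists of three branches. The two branches $(\tau^2,\pm\tau^3,\tau)$ have multiplicity $6$, and $F$ has order $15$ on them. The third is reduced, with $y=0$, $z=\tau^5$ and $x$ of order $12$, and $F$ has order $70$ on it. The section $z=0$ has Milnor number $17$. The L\^e--Teissier formula gives
$$\mu=2\cdot6\cdot15+70-17=233,$$
which agrees with $12\cdot30+1-2\cdot8^2$.

\subsection*{Final remarks.}

\para{}{final}
{\bf 1.} The germs of Theorem B have the form $f+g^k$ studied in \cite{NSz}. One takes
$$f=(y^2-x^q+\epsilon z^{2q+1})^2-(z^2-x)^m,\qquad g=z,\qquad k=2m+1.$$
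The pair $(f,g)$ is an ICIS, and $f$ has a one-dimensional singular locus.

\smallskip
{\bf 2.} Large homology is not needed to separate $p_g$ from the two candidates. In Theorem B take $\delta=6\gamma+2$ and let $\gamma\to\infty$. Then $H_1=\Z/2$ throughout, and $p_g/\Path\to7/9$. By (\ref{gap}), $\sw$ grows like a positive multiple of $p_g^2$.

\smallskip
{\bf 3.} For superisolated singularities the conjecture of \cite{BN} is equivalent to $\eu\,\HH^*\le\eu\,\HH^0$. Our germs are not superisolated, so they do not contradict it. However, their minimal resolutions also have a single rational cuspidal exceptional curve, and by (\ref{gap}) the inequality fails for them. A proof of the conjecture must therefore use more than this property and the hypersurface structure.

\smallskip
{\bf 4.} It remains open whether two hypersurfaces with the same rational homology sphere link can have different geometric genera. By Theorem B, a topological formula valid for all of them would have to use more than $H_1$, $K^2+s$, $\HH^0$ and $\Path$. In the family of Theorem B the missing information is the way in which $\delta$ is distributed among the cusps.

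\end{document}
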